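# Recoverable Robust Optimization in the Polynomial Hierarchy without Blow-Up Gadgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In recoverable robust optimization, a solution is fixed in advance and may be modified within a distance budget once the costs are known. Grüne and Wulf proved that, under discrete budgeted uncertainty, this task is $\Sigma^p_3$-complete if the nominal problem has a *blow-up reduction* from 3Sat. Such a reduction must control the distance between every two solutions. We show that no control over distances is needed: an arbitrary tight SSP reduction suffices, provided that instances can be placed side by side, for example by disjoint union. We also ask whether SSP-NP-completeness alone suffices. Unless the polynomial hierarchy collapses, the answer is no for the combinatorial version, in which elements are blocked, and it is no relative to an oracle for the version with costs.

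## 1 Introduction

A plan made under uncertainty can often be repaired later, but only to a limited extent. *Recoverable robust optimization*, due to Liebchen, Lübbecke, Möhring and Stiller [12], models this by

$$\min_{S_1}\ \max_{c_2\in C}\ \min_{S_2:\ \mathrm{dist}(S_1,S_2)\le\kappa}\ c_1(S_1)+c_2(S_2).$$

Here $S_1$ and $S_2$ are feasible solutions of a nominal problem, and $C$ is a set of cost scenarios. We take $C$ to be a discrete budgeted uncertainty set [3]. The natural complexity class for this problem is $\Sigma^p_3$. Completeness for it rules out efficiently constructible compact integer programs, unless the polynomial hierarchy collapses [14].

**The role of blow-up gadgets.** An SSP reduction is an NP-hardness reduction that embeds the literals of a formula into the ground set of the target problem. One such reduction, with a tight threshold, is enough to classify the interdiction, regret and two-stage versions of that problem [6, 7, 8].

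Recoverable robustness has been an exception. The distance counts all elements, including the auxiliary ones, about which an SSP reduction says nothing. Grüne and Wulf [9] therefore require that two solutions be close exactly if they agree on a prescribed set of literals. They construct gadgets with this property for seven problems and transfer them to others by a second kind of reduction.

**Our results.** We remove this requirement on the reduction. Our positive results hold for the addition, deletion and Hamming distances, under polynomial-time many-one reductions.

1. For **every** SSP-NP-complete problem, the recoverable robust problem on a list of independent instances is $\Sigma^p_3$-complete (Theorem 8). Hence the same holds on single instances for every problem that has a tight SSP reduction from Sat and is closed under disjoint union, or under any operation with the same effect on solutions (Theorem 11). This replaces all seven gadget constructions of [9] and gives further complete problems (Corollary 12).
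2. The main theorem of [9] concerns the combinatorial version. It becomes **false** if its blow-up hypothesis is simply deleted, unless the hierarchy collapses (Theorem 13). The counterexample uses the addition distance. It is also a problem to which our theorem applies and theirs cannot (Corollary 16).
3. Unless the hierarchy collapses, no relativizing proof removes the closure assumption from our theorem, for any of the three distances (Theorem 17).

We do not claim that a blow-up reduction implies our closure property, so the criterion of [9] remains a separate sufficient condition.

### 1.1 Related Work

Goerigk, Lendl and Wulf [4] proved $\Sigma^p_3$-completeness for recoverable independent set, vertex cover and TSP, and asked for a meta-theorem. Grüne [5] gave a gadget framework for other uncertainty models. Jackiewicz, Kasperski and Zieliński [10] treated shortest paths. To our knowledge, [9] is the most general earlier result for discrete budgeted uncertainty.

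The lifting of solution-preserving reductions goes back to Johannes [11] and was developed by Grüne and Wulf [8]. Grüne, Johannes, Orlin and Wulf [6] extend it to selection games, interdiction and adjustable robustness on all levels of the hierarchy. Grüne, Orlin and Wulf [7] study tight reductions between optimization problems.

Our proof borrows two ideas. From [4] we take the encoding of a universal variable by a pair of elements, together with a pigeonhole test for cheating. From [5, 9] we take the idea of copying a variable to create distance.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $c(S)=\sum_{u\in S}c(u)$. An assignment is identified with its set of true literals. Hardness refers to polynomial-time many-one reductions. Deciding a sentence

$$\exists x\in\{0,1\}^n\ \forall y\in\{0,1\}^n\ \exists z\in\{0,1\}^n:\ \varphi(x,y,z) \tag{1}$$

is $\Sigma^p_3$-complete [13]. The class $\Delta^p_3$ consists of the languages decidable in polynomial time with a $\Sigma^p_2$ oracle. If $\Sigma^p_3=\Delta^p_3$, the polynomial hierarchy collapses. Whenever we claim containment in a class, we assume that well-formed instances can be recognized in polynomial time.

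## 3 Framework

We recall the notions of [8, 9] that we need.

**Definition 1 (SSP and LOP problems).** A *subset search problem* (SSP problem) assigns to each instance $I$ a universe $\mathcal U(I)$ and a family $\mathcal S(I)\subseteq 2^{\mathcal U(I)}$ of solutions. We call $I$ a yes-instance if $\mathcal S(I)\ne\emptyset$.

A *linear optimization problem* (LOP problem) assigns to $I$ a universe, a family $\mathcal F(I)$ of feasible sets, costs $d:\mathcal U(I)\to\mathbb Z$ and a threshold $t\in\mathbb Z$. Its solutions are $\mathcal S(I)=\{F\in\mathcal F(I):d(F)\le t\}$.

Throughout, the universe, $d$ and $t$ are computable in polynomial time, and membership in $\mathcal S(I)$ and $\mathcal F(I)$ is decidable in polynomial time. An LOP instance is *tight* if $d(F)\ge t$ for all feasible $F$ (compare [7]). We regard an SSP problem as the LOP problem with $\mathcal F=\mathcal S$, $d=0$ and $t=0$. All its instances are tight.

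**Definition 2 (SSP-NP-completeness).** An *SSP reduction* from Sat computes in polynomial time, from a CNF formula, an instance $I$ and an injection $f$ of the literal set $\Lambda$ into $\mathcal U(I)$ such that

$$\{S\cap f(\Lambda):S\in\mathcal S(I)\}=\{f(A):A\text{ is a satisfying assignment}\}.$$

A problem with such a reduction is *SSP-NP-complete*. The reduction is *tight* if it produces only tight instances.

## 4 Recoverable Robust Problems

Let $\underline c\le\overline c$ be cost functions and $\Gamma\in\mathbb N_0$. A scenario in $C_\Gamma$ *raises* at most $\Gamma$ elements $u$ to cost $\overline c(u)$ and leaves all others at cost $\underline c(u)$.

**Definition 3 (Recoverable Robust Problem).** An instance of RR-$\Pi$ consists of an instance $I$ of the LOP problem $\Pi$, integer cost functions $c_1$ and $\underline c\le\overline c$ on $\mathcal U(I)$, numbers $\Gamma,\kappa\in\mathbb N_0$, and a threshold $\theta\in\mathbb Z$. The question is whether

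$$\exists S_1\in\mathcal F(I)\ \ \forall c_2\in C_\Gamma\ \ \exists S_2\in\mathcal F(I):\quad \mathrm{dist}(S_1,S_2)\le\kappa\ \text{ and }\ c_1(S_1)+c_2(S_2)\le\theta .$$

This form of the question shows that RR-$\Pi$ lies in $\Sigma^p_3$. We say that Alice chooses $S_1$ and $S_2$, and that Bob chooses the scenario.

### 4.1 Distance Measures

Fix $\alpha,\beta\in\mathbb N_0$, not both zero, and let

$$\mathrm{dist}(S_1,S_2)=\alpha\,|S_1\setminus S_2|+\beta\,|S_2\setminus S_1|.$$

The addition, deletion and Hamming distances are the cases $(\alpha,\beta)=(0,1)$, $(1,0)$ and $(1,1)$. Unless stated otherwise, our results hold for every choice.

### 4.2 Combinatorial Recoverable Robust Problems

**Definition 4 (Combinatorial version).** An instance of Comb. RR-$\Pi$ consists of an instance $I$, a set $B\subseteq\mathcal U(I)$ and numbers $\Gamma,\kappa\in\mathbb N_0$. The question is whether there is $S_1\in\mathcal S(I)$ such that every *blocker* $B'\subseteq B$ with $|B'|\le\Gamma$ is avoided by some $S_2\in\mathcal S(I)$ with $\mathrm{dist}(S_1,S_2)\le\kappa$.

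A *blow-up reduction* is an SSP reduction from 3Sat that also receives a set of variables and outputs a radius. Two solutions must be within this radius of each other if and only if they agree on the embedded literals of these variables. The main theorem of [9] is the following.

**Theorem 5 (Grüne and Wulf [9]).** *If an SSP-NP-complete problem $\Pi$ has a blow-up reduction, then Comb. RR-$\Pi$ is $\Sigma^p_3$-hard.*

They deduce from it the hardness of RR-$\Pi$. That step implicitly uses tightness, since it infers $d(S_1),d(S_2)\le t$ from $d(S_1)+d(S_2)\le 2t$. We assume tightness explicitly.

## 5 A Sum Framework for Recoverable Robust Problems

**Definition 6 (Sum).** For an SSP problem $\Pi$, the instances of $\Pi^\oplus$ are lists $(I_1,\dots,I_k)$ of instances of $\Pi$, called *components*. The universe is the disjoint union of their universes. A solution consists of one solution of each component.

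We begin with the idea of the proof. A blow-up gadget prevents Alice from changing her assignment $x$. We let her change it, and instead force Bob to copy $x$ into the scenario. In a *main component*, Alice has two possible reactions.

- She can *stay* at her first solution. This is cheap unless Bob has raised all literals of $x$.
- She can move freely to a solution that *answers* the values of $x$ and $y$ named by Bob.

A second component, the *large switch*, separates these options. Flipping it earns the discount that makes staying affordable, but it should use up the whole distance budget.

The difficulty is that we do not know the distance $L$ needed for this flip. It is the optimum of an NP optimization problem about an arbitrary reduction. We therefore let Bob determine it. He can use up Alice's surplus distance by raising *small switches*. A *referee* component first charges him an amount of his budget that depends on $L$, and this leaves him exactly the right number of small switches.

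All components come from the next lemma. For an instance $I$, let $\Delta(I)=(\alpha+\beta)|\mathcal U(I)|$. This number bounds every distance in $I$.

**Lemma 7.** *Let $\Pi$ be SSP-NP-complete. From a Boolean circuit one can compute in polynomial time an instance of $\Pi$ and distinct elements $[v],[\neg v]$ for all input variables $v$, with the following properties.*

1. *Every solution contains exactly one of $[v],[\neg v]$ for each $v$. It thereby defines an assignment, its **state**.*
2. *The states of solutions are exactly the assignments accepted by the circuit.*
3. *Two solutions whose states differ in $k$ variables have distance at least $k$.*

*Proof.* Convert the circuit to a CNF formula in the usual way, with one extra variable per gate, and apply the SSP reduction. This gives the first two properties. Each variable on which two states differ contributes $\alpha+\beta\ge1$ to the distance. ∎

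To *replicate a variable $k$ times* means to add $k-1$ inputs that the circuit requires to be equal to it. Changing the variable then takes distance at least $k$.

**Theorem 8.** *For every SSP-NP-complete problem $\Pi$, the problem RR-$\Pi^\oplus$ is $\Sigma^p_3$-complete. Hardness holds with nonnegative, polynomially bounded costs.*

*Proof.* We reduce from sentences of the form (1).

**Description of the components.** We apply Lemma 7 to four circuits.

*The small switch $K$* has one unconstrained variable $a$. Let $p\ge1$ be the least distance from a solution with $a=0$ to a solution with $a=1$. This is a constant that does not depend on the sentence.

*The main component $M$* has the variables $m$, $z_1,\dots,z_n$, and $u_{i,b}$ for $i\in[2n]$ and $b\in\{0,1\}$. Let $W$ be the set of true $u$-variables. The accepted states are:

- *commit to $x$*: $m=1$ and $W=\{u_{i,x_i}:i\in[n]\}$, where $x\in\{0,1\}^n$;
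- *answer $w$*: $m=0$ and $W=\{u_{i,1-w_i}:i\in[2n]\}$, where $w=(x,y)\in\{0,1\}^{2n}$ and $\varphi(x,y,z)$ is true;
- *escape at $i$*: $m=0$ and $W=\{u_{i,0},u_{i,1}\}$, where $i\in[2n]$.

We replicate $m$ and every $u_{i,b}$ exactly $p(n+1)$ times. The set $W$ refers to the original variables only.

*The large switch $H$* has one unconstrained variable $h$, replicated $\Delta(M)+p(2n+1)$ times. Let $L$ be the least distance from a solution with $h=0$ to a solution with $h=1$. Put $\ell=\lceil L/p\rceil$ and $D=\Delta(H)$. Then

$$1\le \ell\le D,\qquad p(\ell-1)<L\le p\ell,\qquad L\ge\Delta(M)+p(2n+1). \tag{2}$$

The reduction will not compute $L$ or $\ell$.

*The referee $R$* is defined as follows. Let $s=2|\mathcal U(H)|$, so that a word $\omega\in\{0,1\}^s$ encodes a pair $(S,S')$ of subsets of $\mathcal U(H)$. If these are solutions with $h=0$ and $h=1$, respectively, let $\mathrm{val}(\omega)=\lceil\mathrm{dist}(S,S')/p\rceil$. Otherwise let $\mathrm{val}(\omega)=D$. This function is computable in polynomial time, takes values in $[D]$, and has minimum $\ell$.

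Let $V$ consist of variables $k_1,\dots,k_D$ and of disjoint groups $G_{i,b}$ of $D$ further variables each, for $i\in[s]$ and $b\in\{0,1\}$. An *objection* is a subset of $V$ of one of two kinds:

- for some $i$, one variable from $G_{i,0}$ and one from $G_{i,1}$;
- for some $\omega$, one variable from each of $G_{1,\omega_1},\dots,G_{s,\omega_s}$, and one $k_j$ with $j\le\mathrm{val}(\omega)$.

The referee has the variables $V\cup\{e\}$. In its *idle* state, $e=1$ and all variables in $V$ are false. In its other accepted states, $e=0$ and the true variables form an objection.

**Claim 9.** *The least size of a set $Z\subseteq V$ that meets every objection is $sD+\ell$.*

*Proof of the claim.* By the objections of the first kind, $Z$ contains $G_{i,0}$ or $G_{i,1}$ for each $i$. If it contains both for some $i$, then $|Z|\ge sD+D\ge sD+\ell$. Otherwise define $\omega$ by $G_{i,\omega_i}\not\subseteq Z$. The objections of the second kind force $k_1,\dots,k_{\mathrm{val}(\omega)}\in Z$, so again $|Z|\ge sD+\ell$.

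Conversely, take $\omega$ with $\mathrm{val}(\omega)=\ell$. The groups $G_{i,1-\omega_i}$ meet all objections except those of the second kind for this $\omega$. These are met by $k_1,\dots,k_\ell$. ◁

**Description of the instance.** Put

$$q=D+\Delta(R),\qquad \kappa=pq,\qquad \Gamma=2n+1+q+sD,\qquad \theta=q+2n+2 .$$

The components are $M$, $H$, $R$ and $q$ copies of $K$, whose variables we call $a_1,\dots,a_q$. The costs are given in the table. All other elements, including those of replicas, have cost zero in both stages.

| Element | $c_1$ | $\underline c$ | $\overline c$ |
|---|---|---|---|
| $[\neg m]$, $[h]$, $[a_j]$ | $\theta+1$ | $0$ | $0$ |
| $[m]$ | $0$ | $1$ | $1$ |
| $[\neg h]$ | $0$ | $n+1$ | $n+1$ |
| $[e]$ | $0$ | $q+n+1$ | $q+n+1$ |
| $[u_{i,b}]$, $[\neg a_j]$ | $0$ | $0$ | $1$ |
| $[v]$ for $v\in V$ | $0$ | $0$ | $\theta+1$ |

For a scenario, let $T$ be the set of variables $u_{i,b}$ with $[u_{i,b}]$ raised, and let $Z$ be the set of $v\in V$ with $[v]$ raised. Call the $j$-th small switch raised if $[\neg a_j]$ is raised, and let $r$ be the number of raised small switches. Then $|T|+r+|Z|\le\Gamma$. Both costs and distances add up over the components.

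**Correctness: true sentences.** Let $x$ witness that (1) is true. In $S_1$, Alice commits to $x$ and leaves the referee idle. In each switch she takes a solution of state $0$ from which state $1$ can be reached at the least possible distance, which is $L$ or $p$. Then $c_1(S_1)=0$. Consider any scenario.

Suppose that $Z$ misses an objection. Alice moves the referee to that objection and changes nothing else. The distance is at most $\Delta(R)\le\kappa$. The components $M$ and $H$ cost at most $n+1$ each, the small switches cost at most $q$, and the referee costs nothing. The total is at most $\theta$.

So assume that $Z$ meets every objection. Claim 9 gives

$$|T|+r\le 2n+1+q-\ell. \tag{3}$$

The referee now remains idle. Let $\mu$ be the number of $i\in[n]$ with $u_{i,x_i}\in T$.

*Case 1: $|T|>2n$, or $|T|=2n$ and $\mu<n$.* Alice stays in $M$. She flips the large switch and $\min\{r,q-\ell\}$ raised small switches. The distance is at most $L+p(q-\ell)\le\kappa$. By (3), at most $\max\{0,2n+1-|T|\}$ raised small switches remain unflipped. Her cost is therefore at most

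$$(q+n+1)+1+\mu+\max\{0,\,2n+1-|T|\}\ \le\ (q+n+1)+1+n\ =\ \theta .$$

*Case 2: $|T|<2n$, or $|T|=2n$ and $\mu=n$.* If $T$ misses some pair $\{u_{i,0},u_{i,1}\}$, Alice escapes at $i$. Otherwise $T$ contains exactly one variable of each pair and $\mu=n$. Then $T=\{u_{i,w_i}:i\in[2n]\}$ with $w=(x,y)$ for some $y$. By the choice of $x$, Alice can answer $w$.

In both situations $M$ now costs nothing. Alice also flips all $r$ raised small switches and leaves $H$ unchanged. Her cost is $(q+n+1)+(n+1)=\theta$. By (3) and (2), the distance is at most

$$\Delta(M)+pr\ \le\ \Delta(M)+p(2n+1)-p\ell+pq\ \le\ \kappa .$$

**Correctness: false sentences.** Let (1) be false and consider any $S_1$. All costs are nonnegative, so we may assume $c_1(S_1)\le\theta$. Then $S_1$ commits to some $x$, and all switches are in state $0$. Choose $y$ such that $\varphi(x,y,z)$ is false for all $z$, and let $w=(x,y)$.

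Bob raises $T=\{u_{i,w_i}:i\in[2n]\}$, exactly $r=q-\ell+1$ small switches, and a set $Z$ of size $sD+\ell$ that meets every objection. These are $\Gamma$ elements in total.

Suppose that some $S_2$ within distance $\kappa$ costs at most $\theta$. Its referee is idle, because every objection costs more than $\theta$. Hence the other components together cost at most $n+1$.

If $h=0$ in $S_2$, then $H$ costs $n+1$, so $M$ costs nothing. This means $m=0$ and $W\cap T=\emptyset$. Every escape meets $T$, and so does every answer to a word other than $w$. An answer to $w$ does not exist. This is a contradiction.

If $h=1$ in $S_2$, then $H$ contributes at least $L$ to the distance. Let $\delta$ be the contribution of $M$, and let $r'$ be the number of raised small switches that were flipped. By (2),

$$pr'+\delta\ \le\ \kappa-L\ <\ p(q-\ell+1)\ =\ pr .$$

The small switches thus cost $r-r'>\delta/p$. If $m$ and $W$ are unchanged, then $M$ costs $n+1$ and the small switches cost at least $1$. Otherwise $\delta\ge p(n+1)$ by replication, and the small switches alone cost more than $n+1$. Both possibilities are contradictions.

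**Polynomial time.** We construct $K$, $M$, $H$ and $R$ in this order. Each circuit can be built in time polynomial in the size of the sentence and of the earlier components. For $R$, this uses the verifier of $\Pi$ to evaluate $\mathrm{val}$. The numbers $q,\kappa,\Gamma,\theta$ depend only on $n$, $p$ and the sizes of the universes, and they are polynomially bounded. ∎

To return to single instances, we need a way to represent a list by one instance.

**Definition 10.** An LOP problem $\Pi$ *admits sums* of an SSP problem $\Pi_0$ if a polynomial-time algorithm maps each list $J$ of yes-instances of $\Pi_0$ to a tight instance $I$ of $\Pi$ and an injection $\iota:\mathcal U(J)\to\mathcal U(I)$ such that

$$\mathcal S(I)=\{\iota(S)\cup U_{\mathrm{on}}:S\in\mathcal S(J)\}$$

for some set $U_{\mathrm{on}}$ disjoint from the image of $\iota$. We call $\Pi$ *closed under sums* if it admits sums of its own restriction to tight instances.

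**Theorem 11.** *If an LOP problem $\Pi$ admits sums of some SSP-NP-complete problem, then RR-$\Pi$ is $\Sigma^p_3$-complete. In particular, this holds if $\Pi$ is closed under sums and has a tight SSP reduction from Sat.*

*Proof.* Theorem 8 produces a list $J$ of yes-instances. Compute $I$ and $\iota$ from it, and let $d,t$ be the costs and threshold of $I$. Transport $c_1,\underline c,\overline c$ along $\iota$, with value zero outside its image. Add $(\theta+1)d$ to each of the three functions. Keep $\Gamma$ and $\kappa$, and use the threshold $\theta+2(\theta+1)t$.

The scenarios of the two instances correspond to each other. In terms of the transported costs, feasible sets $F_1,F_2$ meet the new threshold if and only if

$$c_1(F_1)+c_2(F_2)+(\theta+1)\bigl(d(F_1)-t\bigr)+(\theta+1)\bigl(d(F_2)-t\bigr)\le\theta .$$

All four terms are nonnegative, the last two by tightness. Since $d$ is integral, the inequality holds exactly if $F_1,F_2\in\mathcal S(I)$ and $c_1(F_1)+c_2(F_2)\le\theta$. Finally, the bijection $S\mapsto\iota(S)\cup U_{\mathrm{on}}$ preserves distances and transported costs. ∎

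### 5.1 Sums for Various Problems

**Corollary 12.** *The recoverable robust versions of the following problems are $\Sigma^p_3$-complete: Sat, 3Sat, 1-in-3-Sat, exact cover, perfect 3-dimensional matching, vertex cover, independent set, dominating set, set cover, hitting set, feedback vertex set, feedback arc set, clique, Steiner tree, subset sum, directed Hamiltonian path, and two directed vertex-disjoint paths.*

*Proof.* Tight SSP reductions to these problems are known; see [2, 6, 8] for the feasibility problems and [7] for the optimization problems. We combine instances so that, apart from elements common to all feasible sets, the feasible sets are the unions of feasible sets of the parts. We add the thresholds. If the parts are tight, then the result is tight, and a union meets the threshold exactly if each part does.

- For the problems up to feedback arc set, take the disjoint union.
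- For clique, also add all edges between different parts.
- For Steiner tree, choose one terminal in each part and identify these terminals.
- For subset sum, let $N$ exceed the sum of all numbers and targets. Multiply the numbers and the target of the $j$-th part by $N^j$. No carries occur between parts.
- For Hamiltonian path, add an arc from the end vertex of each part to the start vertex of the next. These arcs form $U_{\mathrm{on}}$.
- For disjoint paths, let the $j$-th of $k$ parts have terminal pairs $(s^j_1,t^j_1)$ and $(s^j_2,t^j_2)$. Add forward arcs $(t^j_1,s^{j+1}_1)$ and backward arcs $(t^{j+1}_2,s^j_2)$. Ask for paths from $s^1_1$ to $t^k_1$ and from $s^k_2$ to $t^1_2$. The first path needs every forward arc and the second needs every backward arc. By disjointness, each crosses every part once, between the correct terminals.

Theorem 11 now applies. ∎

The list contains all seven problems for which [9] constructs blow-up gadgets. Exact cover, 3-dimensional matching and 1-in-3-Sat are not treated there.

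*Remark.* When the sum is the disjoint union, our hard instances are disjoint unions of outputs of the given reduction. So whenever a tight SSP reduction produces planar graphs, graphs of bounded degree, or members of any other class closed under disjoint union, $\Sigma^p_3$-completeness holds on that class too.

## 6 The Issue of Generality: Does SSP-NP-Completeness Suffice?

The strongest conceivable form of Theorems 5 and 11 would assume only SSP-NP-completeness. We refute it for Theorem 5, unless the hierarchy collapses, and give a barrier for Theorem 11.

### 6.1 A Counterexample for the Combinatorial Version

The idea is to offer Alice first-stage solutions that are equally far from all ordinary solutions. Her first move then carries almost no information.

**Theorem 13.** *There is an SSP-NP-complete problem $\Pi$, closed under sums, such that Comb. RR-$\Pi$ with the addition distance lies in $\Delta^p_3$.*

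*Proof.* We define a problem Hub-Sat and take $\Pi=\text{Hub-Sat}^\oplus$.

**Description of the problem.** An instance is a CNF formula with $n\ge1$ variables. Let $N=n+1$. The universe consists of the literals and, for each literal $\lambda$, a *block* of cells

$$Q_\lambda=\{\lambda\}\times[N]\times\{0,\dots,n\}.$$

Fixing the second coordinate gives a *column*. So a block has $N$ columns of $N$ cells each.

For an assignment $A$, let $\chi(A)\in\{0,1\}^N$ list its $n$ values followed by their parity. Its *trace* in $Q_\lambda$ is

$$\mathrm{tr}_\lambda(A)=\{(\lambda,j,\chi(A)_j):j\in[N]\}.$$

Traces of distinct assignments differ in at least two columns. Each satisfying assignment $A$ gives the following solutions, and there are no others.

- A *thin solution* consists of $A$ and one full column of $Q_\lambda$ for each $\lambda\in A$.
- The *hub* $\mathrm{hub}(A)$ consists of $A$ and all cells of all blocks, except the traces $\mathrm{tr}_\lambda(A)$ for $\lambda\in A$.

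Solutions can be verified in polynomial time, and the identity is an SSP reduction from Sat. Hence $\Pi$ is SSP-NP-complete. It is closed under sums by concatenation of lists.

**Distances.** With $\mathrm{dist}(S,S')=|S'\setminus S|$, three facts hold.

(a) *The distance from any hub to any thin solution is $n$.* Let the hub belong to $A$ and the thin solution to $A'$. Each $\lambda\in A'$ contributes exactly one element: the literal itself if $\lambda\notin A$, and one cell if $\lambda\in A$.

(b) *The distance from a hub to a hub is at most $n+nN$, and the distance from a thin solution to a hub is at least $n+nN$.* A hub omits only $n+nN$ elements. It has $2nN^2-nN$ cells, while a thin solution has $nN$. The difference is $2n^2N\ge n+nN$.

(c) *Distinct solutions have distance at least $n$.* Of two distinct thin solutions, each has a column that the other lacks. For $\lambda\in A\setminus A'$ we have $\mathrm{tr}_\lambda(A)\subseteq\mathrm{hub}(A')\setminus\mathrm{hub}(A)$. The other cases follow from (a) and (b).

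**Blockers in one component.** Fix a satisfiable formula and a blockable set $B$. For a solution $S$ and $\gamma\in\mathbb N_0$, let

$$\rho(S,\gamma)=\max_{B'\subseteq B,\ |B'|\le\gamma}\ \min\{\mathrm{dist}(S,S'):S'\text{ is a solution avoiding }B'\},$$

where $\min\emptyset=\infty$. We use three terms.

- The budget $\gamma$ is *fatal* if some blocker of size at most $\gamma$ meets every solution.
- A hub is *forced at $\gamma$* if it is the only solution avoiding some blocker of size at most $\gamma$.
- The hub of $A$ is a *candidate* if $B\cap Q_\lambda=\mathrm{tr}_\lambda(A)$ for some $\lambda$.

There are at most $2n$ candidates, and they can be listed in polynomial time.

**Claim 14.** *Suppose that $\gamma$ is not fatal and that a blocker $B'$ of size at most $\gamma$ meets every thin solution. Then exactly one solution avoids $B'$, and it is a candidate.*

*Proof of the claim.* Some $\mathrm{hub}(A)$ avoids $B'$, so $A\cap B'=\emptyset$. All thin solutions of $A$ are met, so for some $\lambda\in A$ the blocker meets every column of $Q_\lambda$. It follows that $B'\cap Q_\lambda=\mathrm{tr}_\lambda(A)$. A hub can avoid one cell from every column of $Q_\lambda$ only if these cells form its own trace. This proves uniqueness.

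Suppose that $B\cap Q_\lambda$ contains a further cell. Exchange it for the cell of $B'$ in the same column. The new blocker has the same size, contains the same literals and meets the same columns. It therefore meets every thin solution. Its cells in $Q_\lambda$ differ from $\mathrm{tr}_\lambda(A)$ in exactly one column, so they are not a trace. Hence it also meets every hub. This is impossible because $\gamma$ is not fatal. ◁

In particular, every hub forced at a non-fatal budget is a candidate.

**Claim 15.** *Suppose that every solution meets $B$, and let $\gamma\ge1$ be non-fatal. Then every solution $S$ satisfies*

$$\rho(S,\gamma)\ \ge\ \max\bigl(\{n\}\cup\{\mathrm{dist}(S,F):F\text{ is forced at }\gamma\}\bigr),$$

*with equality if $S$ is a hub.*

*Proof of the claim.* Bob can block an element of $S$, which gives $\rho(S,\gamma)\ge n$ by (c). The other lower bounds hold by definition. Now let $S$ be a hub. If a thin solution avoids the blocker, it is at distance $n$ by (a). Otherwise a forced hub avoids the blocker, by Claim 14. ◁

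For all $S$ we have $\rho(S,0)=0$, and $\rho(S,\gamma)=\infty$ for fatal $\gamma$. So if every solution meets $B$, Claim 15 and (b) show that every hub is at least as good for Alice as every thin solution, for all $\gamma$ simultaneously.

**The algorithm.** Let a list of formulas be given, and let $\rho_j$ and $B_j$ refer to its $j$-th component. The answer is yes exactly if there are solutions $S^j$ of the components with

$$\max\Bigl\{\sum_j\rho_j(S^j,\gamma_j)\ :\ \sum_j\gamma_j\le\Gamma,\ \ 0\le\gamma_j\le|B_j|\Bigr\}\ \le\ \kappa . \tag{4}$$

Reject if some formula is unsatisfiable. Discard every component that has a solution avoiding $B_j$, since $\rho_j$ vanishes for that solution. Both steps use NP queries. In the remaining components we may assume that $S^j$ is a hub.

For each $j$ and each $\gamma\le|B_j|$, determine whether $\gamma$ is fatal and which candidates are forced at $\gamma$. These are polynomially many $\Sigma^p_2$ queries. Given the answers, Claim 15 lets us evaluate $\rho_j$ at any hub in polynomial time. For given hubs, the maximum in (4) can then be computed by dynamic programming over the components and the budget used. One last NP query therefore decides whether hubs satisfying (4) exist. ∎

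Theorems 5, 8 and 13 together give the following.

**Corollary 16.** *Consider the addition distance and assume $\Sigma^p_3\ne\Delta^p_3$. For the SSP-NP-complete problem $\Pi=\text{Hub-Sat}^\oplus$, the problem Comb. RR-$\Pi$ is not $\Sigma^p_3$-hard, and $\Pi$ has no blow-up reduction. Nevertheless, RR-$\Pi$ is $\Sigma^p_3$-complete.*

### 6.2 An Oracle for the Version with Costs

Relative to an oracle, the role of Sat is played by satisfiability of circuits with oracle gates. The proofs of Theorems 8 and 11 remain valid in this setting, because they use $\varphi$ and the verifier only as parts of circuits. The next theorem shows that a proof of this kind needs some assumption beyond SSP-NP-completeness. The idea is to hide the scale of the distances, so that a reduction cannot find a useful value of $\kappa$.

**Theorem 17.** *Assume $\Sigma^p_3\ne\Delta^p_3$. There is an oracle relative to which some SSP-NP-complete problem has a recoverable robust version that is not $\Sigma^p_3$-hard.*

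*Proof.* The oracle $O$ will contain exactly one word $o_m$ of each length $m\ge1$.

**Description of the problem.** An instance of $\Pi^O$ is a circuit with oracle gates and $n\ge1$ explicitly listed inputs. Let $\Lambda$ be its literal set. The universe is the disjoint union of $\Lambda\times\{0,\dots,n\}$ and $[n]\times\{0,1\}$. Let $b$ be the first bit of $o_n$. Each accepted assignment $A$ gives exactly one solution,

$$\bigl(A\times\{0,\dots,bn\}\bigr)\ \cup\ \{(i,(o_n)_i):i\in[n]\}.$$

A solution spells out $o_n$, so it can be verified in polynomial time with the oracle. The embedding $\lambda\mapsto(\lambda,0)$ shows that $\Pi^O$ is SSP-NP-complete relative to $O$. Solutions whose assignments differ in $k$ variables have distance $(\alpha+\beta)(1+bn)k$.

**Easy instances.** For an instance $X$ of RR-$\Pi^O$, let $b(X)=0$ if $\kappa\ge(\alpha+\beta)n$, and let $b(X)=1$ otherwise. Suppose that the words $o_m$ for $m\le|X|$ are given explicitly.

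(i) *If $o_n$ begins with $b(X)$, then $X$ can be decided in $\Delta^p_3$.* For $b(X)=0$, the distance constraint always holds. We compute the least first-stage cost by binary search with an NP oracle, and then ask one $\Pi^p_2$ question about the second stage. For $b(X)=1$, the constraint forces $S_2=S_1$, and the question is in $\Sigma^p_2$.

(ii) *In any case, $X$ can be decided with an NP oracle in time polynomial in $2^n+|X|$.* List all solutions and ask one coNP question for each choice of $S_1$.

**Construction of the oracle.** We use a stage construction in the style of Baker, Gill and Solovay [1]. Enumerate all oracle transducers with polynomial clocks. At the stage for a transducer $\mathcal M$, the words of length at most some $m_0$ are already fixed.

For an input $w$, let $\tau\ge1$ be the time bound of $\mathcal M$ on $w$, and put $m_1=\max\{m_0+1,\lceil\log_2\tau\rceil+1\}$. Define a tentative extension of the oracle in three steps.

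1. Set $o_m=0^m$ for $m_0<m\le m_1$.
2. Run $\mathcal M$ on $w$. Answer queries of length at most $m_1$ according to the chosen words, and answer all longer queries negatively. Let $X_w$ be the output. A malformed output counts as a no-instance with $b(X_w)=0$.
3. For $m_1<m\le\tau$, let $o_m$ be the lexicographically first unqueried word of length $m$ that begins with $b(X_w)$. It exists because $2^{m-1}>\tau$.

This takes time polynomial in $|w|$. Under every completion of this extension, $\mathcal M$ outputs $X_w$ on input $w$. The answer to $X_w$ does not depend on the completion either, since $|X_w|\le\tau$.

Let $n$ be the number of circuit inputs in $X_w$. If $n>m_1$, then (i) applies. Otherwise $2^n=O(\tau)$, and (ii) takes polynomial time. So the set of words $w$ for which $X_w$ is a yes-instance under its own tentative extension lies in the unrelativized class $\Delta^p_3$.

By assumption, this set differs at some $w$ from the set of true sentences (1). Make the extension for this $w$ permanent and go to the next stage. For the resulting oracle, no polynomial-time oracle transducer reduces (1) to RR-$\Pi^O$. ∎

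## 7 Conclusion

For recoverable robust problems with costs, blow-up gadgets can be replaced by the ability to put instances side by side. Any tight SSP reduction then yields $\Sigma^p_3$-completeness, whatever it does with its auxiliary elements. For the combinatorial version, SSP-NP-completeness does not suffice even together with closure under sums, unless the hierarchy collapses.

Two questions remain open. First, Theorem 17 is an oracle result about many-one reductions. It does not decide the unrelativized statement, and it does not exclude that RR-$\Pi$ is $\Sigma^p_3$-hard for every SSP-NP-complete $\Pi$ under Turing or non-uniform reductions. Second, we have proved Theorem 13 only for the addition distance. It would be interesting to know whether a counterexample exists for the Hamming distance.
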